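\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bx}{\mathbf{x}} \newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}} \newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}} \newcommand{\bm}{\mathbf{m}}
\newcommand{\A}{\mathbb{A}} \newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}} \newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}} \newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}} \newcommand{\Zc}{\mathcal{Z}}
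\newcommand{\p}{\mathfrak{p}} \newcommand{\sq}{\mathsf{q}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tG}{\widetilde{G}} \newcommand{\tT}{\widetilde{T}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\dw}{\dot{w}} \newcommand{\ds}{\dot{\sigma}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\sym}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\hgt}{ht} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult} \DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\St}{St} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title{The Eisenstein conjecture for symmetrizable\\
Kac-Moody root systems over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the twisted Weyl group multiple Dirichlet series of any symmetrizable
Kac-Moody root system, over a global function field containing the $2n$-th roots of unity,
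are Whittaker coefficients of Borel Eisenstein series on the $n$-fold cover of a Kac-Moody
group. The identity holds up to an explicit Euler product that is independent of the twist.
This extends the Eisenstein conjecture, proved for finite root systems by Chen~\cite{Ch},
to all affine and symmetrizable indefinite types.

When the Weyl group is infinite, the generic coefficients along the unipotent radical of the
inducing Borel subgroup vanish. We use the opposite unipotent subgroup, whose arithmetic
quotient is not compact, and show that the Eisenstein series is absolutely summable over that
quotient. Over number fields we prove the same identity for the boundary distribution of the
Eisenstein series.
\end{abstract}

\section{Introduction}

Kubota discovered that Dirichlet series built from $n$-th order Gauss sums occur as Fourier
coefficients of Eisenstein series on the $n$-fold cover of $\SL_2$. Weyl group multiple
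Dirichlet series (WMDS) are the analogues of these series for a root system $\Phi$ of rank $r$.
When Brubaker, Bump, Chinta, Friedberg, and Hoffstein introduced them~\cite{BBCFH}, they
predicted that every WMDS is a Whittaker coefficient of a Borel Eisenstein series on a
metaplectic group. For finite $\Phi$, this \emph{Eisenstein conjecture} is now a theorem. Types
$A$ and $B$ were settled in \cite{BBF,FZ}, and Chen~\cite{Ch} gave a uniform proof under a mild
condition on the cover.

The series needed for higher moments of $L$-functions belong to infinite root systems. Lee and
Zhang~\cite{LZ} defined WMDS over number fields for every symmetrizable Kac-Moody root system.
Popa and Walsh~\cite{PW} studied them over $\F_q(t)$, where they proved functional equations
and a decomposition theorem. In that setting the series is
\[
\Zc(\bs;\bc)=\sum_{\bm}\frac{H(\bm;\bc)}{|m_1|^{s_1}\cdots|m_r|^{s_r}},
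\]
where $\bm$ and the twisting parameter $\bc$ are $r$-tuples of monic polynomials. The
coefficients $H$ are twisted multiplicative, and their values at prime powers come from the
Weyl group averages of Chinta and Gunnells~\cite{CG}. Patnaik and Pusk\'as~\cite{PP} found the
same averages in the Whittaker functions of metaplectic Kac-Moody groups over local fields.
The Eisenstein conjecture is therefore expected to hold in the Kac-Moody case after a suitable
normalization; see the introductions of \cite{PP,DT,PW}. In this paper we prove it over
function fields.

The first difficulty is to say what a Whittaker coefficient is. Let $G$ be the Kac-Moody group
with coroot system $\Phi$, let $U$ and $U^-$ be its two standard unipotent subgroups, and let
$B^-\supset U^-$ be the negative Borel subgroup. For a global field $F$, the Eisenstein series
of a section $f$ is
\[
E(g,f)=\sum_{\gamma\in B^-(F)\backslash G(F)}f(\gamma g).
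\]
For the trivial cover, its convergence was studied by Garland~\cite{Ga} for loop groups and in
\cite{CGLLM,LLO} for more general groups. Fourier coefficients along the completion of $U^-$
are integrals over a compact space. However, they vanish for all generic characters as soon as
the Weyl group $W$ is infinite, because $W$ has no longest element \cite{Liu,CLL,FKP}. The
group $U$ is then not conjugate to $U^-$. It has no Haar measure, and $U(F)\backslash U(\A)$ is
not compact. Diaconu and Twiss~\cite{DT} single out the lack of an integration theory on such
groups as a serious obstacle.

Our main result is that the coefficients along $U$ exist and are the WMDS. Let $F$ be a
function field with constant field $\F_q$, where $q\equiv1\pmod{2n}$. The sections that we use
are right invariant under a subgroup $U_\bd$ of $U(\A)$, which plays the role of a compact open
subgroup. We show in Theorem~\ref{thm:conv} that $E(\cdot,f)$ is absolutely summable over
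$U(F)\backslash U(\A)/U_\bd$ when
\[
\Real s_i>R:=\max(1,\,2\log_q r-1)\qquad(i=1,\dots,r).
\]
For $q\ge r$ this is the full Godement range. In Theorem~\ref{thm:main} we prove that, for a
generic character $\psi_\bc$,
\begin{equation}\label{eq:intro}
\sum_{u\in U(F)\backslash U(\A)/U_\bd}E(u,f)\,\psi_\bc(u)=\Nc(\bs)\,\Zc(\bs;\bc;\Psi_f).
\end{equation}
Here $\Nc$ is an explicit Euler product that depends on neither $f$ nor $\bc$. The function
$\Psi_f$ is the auxiliary function that enters the definition of a WMDS over a general field,
and every such function occurs. In particular, the series $\Zc(\bs;\bc)$ of Popa and Walsh
occurs for every $\bc$ (Corollary~\ref{cor:rational}). For finite $\Phi$, the left side of
\eqref{eq:intro} is the usual Whittaker integral.

The convergence rests on an exact local identity. Over a local field with residue field of
order $v^{-1}$, a coset $u\in U/U_\Oc$ has an Iwasawa coordinate $\lambda(u)$ and a position
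$w(u)\in W$. We show in Proposition~\ref{prop:mass} that
\[
\sum_{w(u)=w}v^{2\hgt\lambda(u)}=v^{\ell(w)}\qquad(w\in W).
\]
This bounds the local sums uniformly in the place. Every Birkhoff cell in \eqref{eq:intro} is
then bounded by the open cell, times a factor that is summable over $W$.

Several ingredients come from earlier work. Integrals over unipotent groups were replaced by
sums over cosets in the local theory of \cite{BK,BGKP,PP}. For constant terms on loop groups,
the use of the opposite unipotent subgroup was proposed by Braverman and Kazhdan; see
\cite{BK,GMP}. The local formula in Theorem~\ref{thm:local} is due to Patnaik and Pusk\'as. We
include a proof, following their strategy, because the identity above makes it short and
because we need the exact normalization of \cite{PW}. Twisted multiplicativity is matched with
the cocycle of the metaplectic torus as in \cite{Ch}. That paper also mentions work in progress
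on the first Whittaker coefficient for affine groups over $\F_q(t)$.

Over number fields we do not construct a Whittaker integral at the archimedean places.
Theorem~\ref{thm:number} shows instead that the series of Lee and Zhang are the Fourier
coefficients of the boundary distribution of the Eisenstein series. We also do not prove any
new meromorphic continuation. The sum in \eqref{eq:intro} is infinite, so a continuation of $E$
does not formally pass to $\Zc$.

\section{Preliminaries}

Let $\Phi$ be a symmetrizable Kac-Moody root system with simple roots
$\alpha_1,\dots,\alpha_r$, real roots $\Phi_\re$, root lattice $Q$ and positive cone $Q^+$. Its
Weyl group $W$ has simple reflections $\sigma_i$ and length function $\ell$, and we put
$\Phi(w)=\{\beta>0\mid w\beta<0\}$. Fix an invariant form with
$b_{ij}=\langle\alpha_i,\alpha_j\rangle\in\Z$ and $b_{ii}\in2\Z_{>0}$. For $\beta\in\Phi_\re$
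set $\sq_\beta=\langle\beta,\beta\rangle/2$ and $\beta^\vee=\beta/\sq_\beta$, and write
$\sq_i=\sq_{\alpha_i}$. Note that $\sq_i$ divides $b_{ij}$. For $\lambda=\sum k_i\alpha_i$ we
write $\hgt\lambda=\sum k_i$, $\bx^\lambda=\prod x_i^{k_i}$ and $\lambda(\bs)=\sum k_is_i$. The
order of a power series in $\bx$ is the least height that occurs in it.

Fix $n\ge2$. Let $n_\alpha=n/\gcd(n,\sq_\alpha)$ for real $\alpha$ and $n_\alpha=n$ for
imaginary $\alpha$, and put $n_i=n_{\alpha_i}$. The lattice $Q'=\bigoplus\Z n_i\alpha_i$ is
$W$-stable and contains every $n_\alpha\alpha$ \cite[Lemma 2.1]{LZ}.

\subsection{The Chinta-Gunnells average}

Let $0<v<1$. Let $g_j\in\C$ depend only on $j$ modulo $n$, with $g_0=-1$ and $g_jg_{-j}=v$ for
$n\nmid j$. Let $\omega$ be a dominant weight and $l_i=\langle\omega,\alpha_i^\vee\rangle$. For
$\lambda\in Q$ put $\delta=l_i+1-\langle\lambda,\alpha_i^\vee\rangle$, let $\bar\delta$ be its
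least nonnegative residue modulo $n_i$, and define
\begin{equation}\label{eq:action}
\bx^\lambda|_\omega\sigma_i=\frac{\bx^{\lambda}x_i^{\delta}}{1-vx_i^{n_i}}
\Bigl[(v-1)x_i^{n_i-\bar\delta}+(1-x_i^{n_i})g_{\sq_i\delta}\Bigr].
\end{equation}
This extends to a right action of $W$ on rational functions \cite{CG,LZ}. It is semilinear over
the field $\C(Q')$ generated by the $\bx^\lambda$ with $\lambda\in Q'$. As in
\cite[Definition 2.4]{PW}, the Chinta-Gunnells average is $Z_\omega=Z_\omega^*/\Delta$, where
\[
Z_\omega^*(\bx;v)=\sum_{w\in W}1|_\omega w,\qquad
\Delta(\bx)=\prod_{\alpha>0}(1-\bx^{n_\alpha\alpha})^{\mult(\alpha)}.
\]
We need the following consequences of \cite[Lemmas 3.3 and 3.4]{PW}.

\begin{lemma}\label{lem:PW}
$\mathrm{(a)}$ The function $1|_\omega w$ is a power series of order at least
$\ell(w)\min_i(l_i+1)$.

$\mathrm{(b)}$ Let $\theta$ be a strongly dominant weight, $M>0$, $q>1$, and $s_i>0$ for all
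$i$. Then $\sum_{w\in W}M^{\ell(w)}q^{-(\theta-w\theta)(\bs)}$ converges.
\end{lemma}

\subsection{Metaplectic Kac-Moody groups}

Let $G$ be the minimal Kac-Moody group of Tits~\cite{Ti} with cocharacter lattice $Q$, simple
coroots $\alpha_i$, and simple roots $\langle\cdot,\alpha_i^\vee\rangle$. Over a field $L$ it is
generated by root subgroups $e_\beta(L)$, which we index by $\beta\in\Phi_\re$. The elements
$e_{\pm i}(y)=e_{\pm\alpha_i}(y)$ are the images of the upper and lower unipotent matrices with
entry $y$ under a homomorphism $\SL_2\to G$. Put
\[
\ds_i(y)=e_i(y)e_{-i}(-y^{-1})e_i(y),\qquad \ds_i=\ds_i(1),\qquad h_i(y)=\ds_i(y)\ds_i^{-1}.
\]
For each $w\in W$ fix a product $\dw$ of elements $\ds_i$ that represents it, with $\dot1=1$.

The Steinberg group $\St(L)$ has generators $e_\beta(y)$, subject to the additivity, commutator
and Weyl conjugation relations. These relations are defined over $\Z$. The group $G(L)$ is the
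quotient of $\St(L)$ by the central subgroup generated by the elements
$h_i(y)h_i(z)h_i(yz)^{-1}$.

Suppose that $L$ is a local field containing $2n$ distinct $2n$-th roots of unity. Let
$(\cdot,\cdot)$ be its $n$-th order Hilbert symbol, and fix an embedding $\mu_n\subset\C^\times$.
By the theorem of Morita and Rehmann~\cite{MR}, the assignment
$h_i(y)h_i(z)h_i(yz)^{-1}\mapsto(y,z)^{\sq_i}$ is a homomorphism on this central subgroup.
Pushing out $\St(L)$ gives the metaplectic cover $\tG$, a central extension of $G(L)$ by
$\mu_n$. A direct construction is given in \cite{PP}. In $\tG$ we have
\begin{gather}
h_i(y)h_i(z)=(y,z)^{\sq_i}h_i(yz),\qquad h_i(y)h_j(z)=(y,z)^{b_{ij}}h_j(z)h_i(y),
\label{eq:torus}\\
h_j(z)e_{\pm i}(y)h_j(z)^{-1}=e_{\pm i}\bigl(z^{\pm\langle\alpha_j,\alpha_i^\vee\rangle}y\bigr),
\qquad e_i(y)=e_{-i}(y^{-1})\,h_i(y)\,\ds_i\,e_{-i}(y^{-1}).\label{eq:sl2}
\end{gather}
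A function $f$ on a cover is \emph{genuine} if $f(\zeta g)=\zeta f(g)$ for $\zeta\in\mu_n$.

For $\bd\in(L^\times)^r$ and $\kappa=\sum k_i\alpha_i^\vee$, write $\bd^\kappa=\prod d_i^{k_i}$.
The rule $e_\beta(y)\mapsto e_\beta(\bd^{\beta^\vee}y)$ respects all the relations. It defines
an automorphism $g\mapsto{}^\bd g$ of $\tG$ that fixes $\mu_n$, and
\begin{equation}\label{eq:diag}
{}^\bd h_i(y)=(d_i,y)^{\sq_i}h_i(y),\qquad {}^\bd\ds_i=h_i(d_i)\ds_i .
\end{equation}

Let $\tT$ be generated by $\mu_n$ and the $h_i(y)$. Let $U$ and $U^-$ be generated by the
positive and the negative root subgroups, and put $\tB^-=U^-\tT$. The following facts are
standard; see \cite[Ch.~8]{AB}, \cite[Ch.~7]{Ma}, and \cite{PP} for the cover. They also hold in
$G(L)$ for every field $L$, where we drop the tildes.

\begin{itemize}
\item[(G1)] The product map $U^-\times\tT\times U\to\tG$ is injective. In particular $U$ and
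$U^-$ embed in $G(L)$. We have $\tG=\bigsqcup_w\tB^-\dw\tB^-=\bigsqcup_w\tB^-\dw U$.

\item[(G2)] We have $U=e_i(L)\ltimes U^i$ and $U^-=e_{-i}(L)\ltimes U^{-i}$. The groups
$U^{\pm i}$ contain the remaining root subgroups of their sign, and they are normalized by
$\tT$, $e_i(L)$ and $e_{-i}(L)$. We write $u_i\in L$ for the coordinate of $u\in U$ in $e_i(L)$.
The group $U_w=U\cap\dw^{-1}\tB^-\dw$ is the product of the $e_\beta(L)$ for $\beta\in\Phi(w)$,
in any order and with unique factorization.

\item[(G3)] Let $\Lambda\colon Q\to\Z$ be linear with all $\Lambda(\alpha_i)\ge0$. Let
$V_\Lambda$ be the integral form of the integrable module with highest weight vector $\xi$ of
weight $\Lambda$. It is graded by the depth, an element of $\sum\Z_{\ge0}\alpha_i^\vee$. The
group $G(L)$ acts on $V_\Lambda\otimes L$ and on its graded dual, with $e_\beta(y)$ acting by a
locally finite divided power exponential. The coordinate $\xi^*$ along $\xi$ is fixed by $U^-$.
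If $\Lambda$ is regular, the vectors $\dw\xi$ generate distinct graded pieces of rank one.
\end{itemize}

Let $w=\sigma_{i_\ell}\cdots\sigma_{i_1}$ be reduced. Put $w_j=\sigma_{i_j}\cdots\sigma_{i_1}$
and $\beta_j=w_{j-1}^{-1}\alpha_{i_j}$, so that $\Phi(w)=\{\beta_1,\dots,\beta_\ell\}$. Define
$N_0=U$ and $N_j=N_{j-1}\cap\dw_{j-1}^{-1}U^{i_j}\dw_{j-1}$. By (G2) and induction,
\begin{equation}\label{eq:chain}
N_{j-1}=e_{\beta_j}(L)\ltimes N_j,\qquad \dw_jN_j\dw_j^{-1}\subset U .
\end{equation}
We write $U^w=N_\ell$. Then $U=U_wU^w$ and $\dw U^w\dw^{-1}\subset U$.

The next lemma replaces Fubini's theorem.

\begin{lemma}\label{lem:fubini}
Let $N=X\ltimes N'$ be a group with a subgroup $N_\circ=X_\circ\ltimes N'_\circ$. Suppose that
$X$ is locally compact abelian and that $X_\circ$ is compact open of volume one. If $\varphi$
is a nonnegative or summable function on $N/N_\circ$, then
\[
\sum_{u\in N/N_\circ}\varphi(u)=\int_X\ \sum_{u'\in N'/N'_\circ}\varphi(xu')\,dx .
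\]
If each $x\mapsto\varphi(xu')$ is locally constant, the sum and the integral may be
interchanged.
\end{lemma}
\begin{proof}
The inner sum runs over the fiber of $N/N_\circ\to X/X_\circ$ above $xX_\circ$. The last
assertion is monotone convergence for directed families of continuous functions.
\end{proof}

\section{Whittaker sums over a local field}\label{sec:local}

In this section $L$ is nonarchimedean, with ring of integers $\Oc$, maximal ideal $\p=(\pi)$,
and residue field $\Bbbk$ of order $v^{-1}\equiv1\pmod{2n}$. Haar measure on $L$ gives $\Oc$
volume one. We normalize the Hilbert symbol by $(\pi,\epsilon)=\sym{\epsilon}{\pi}$ for
$\epsilon\in\Oc^\times$. It is trivial on pairs of units and on $(\pi,\pi)$, and also when one
argument lies in $1+\p$. By \eqref{eq:torus}, the map
$\lambda=\sum k_i\alpha_i\mapsto\pi^\lambda=\prod h_i(\pi)^{k_i}$ is a homomorphism $Q\to\tT$.

\subsection{The Iwasawa decomposition}

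Let $K\subset\tG$ be generated by the $e_{\pm i}(\Oc)$, and let $K_1$ be the normal closure in
$K$ of the $e_{\pm i}(\p)$. Put $U_\Oc=U\cap K$ and $J=K_1U_\Oc$. Let $T_\Oc\subset K$ and
$T_1\subset K_1$ be generated by the $h_i(\Oc^\times)$ and by the $h_i(1+\p)$, respectively. By
\eqref{eq:torus}, each element of $\tT$ is uniquely a product $\zeta\pi^\lambda\tau$ with
$\zeta\in\mu_n$ and $\tau\in T_\Oc$.

The group $K$ preserves $V_\Lambda\otimes\Oc$, and $K_1$ acts trivially on
$V_\Lambda\otimes\Bbbk$. If $\Lambda(\alpha_i)=1$, then $u_i$ is a matrix entry of $u\in U$.
Hence $u_i\in\Oc$ for $u\in U_\Oc$, and $u_i\in\p$ for $u\in U\cap K_1$. The same holds for
$U^-$. It follows that the decompositions \eqref{eq:chain} restrict to
\begin{equation}\label{eq:chainO}
N_{j-1}\cap K=e_{\beta_j}(\Oc)\ltimes(N_j\cap K).
\end{equation}

\begin{lemma}\label{lem:K1}
We have $K_1=(U^-\cap K_1)\,T_1\,(U\cap K_1)$.
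\end{lemma}
\begin{proof}
Suppose that $yz\in\p$ and put $\eta=1+yz$. Applying \eqref{eq:sl2} to $y$ and to $y/\eta$ gives
\[
e_i(y)e_{-i}(z)=e_{-i}(z/\eta)\,h_i(\eta)\,e_i(y/\eta).
\]
Hence $M_i=e_{-i}(\p)T_1e_i(\p)$ is a group, and it is normalized by $e_{\pm i}(\Oc)$.

Let $\Sigma$ be the product in the statement. For each $i$ we have
$\Sigma=(U^{-i}\cap K_1)M_i(U^i\cap K_1)$. By (G2), the two outer factors are normalized by
$e_{\pm i}(\Oc)$. So $\Sigma$ is stable under conjugation by $K$ and under left multiplication
by $e_{\pm i}(\p)$. It is therefore stable under left multiplication by $K_1$. Since
$1\in\Sigma\subset K_1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:iwasawa}
We have $K=\bigcup_w(U^-\cap K)T_\Oc\dw J$ and
\[
\tG=\bigsqcup_{\tau\in\tT/T_1,\ w\in W}U^-\tau\dw J .
\]
Moreover $U\cap\tB^-J=U_\Oc$.
\end{proposition}
\begin{proof}
The images in $K/K_1$ of the $e_\beta(y)$, $y\in\Oc$, depend only on $y$ modulo $\p$, and they
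satisfy the defining relations of $G(\Bbbk)$. The first assertion thus follows from (G1) for
$G(\Bbbk)$.

By (G2), $\ds_i\tB^-\subset\tB^-e_i(L)\ds_i$, and by \eqref{eq:sl2}, $e_i(L)\subset\tB^-K$. So
$\tB^-K$ is stable under left multiplication by $\tB^-$ and by the $\ds_i$, and it must equal
$\tG$. Hence the displayed sets cover $\tG$.

Let $g\in U^-\tau\dw J$. The linear form $\xi^*\circ g$ is $\Lambda(\tau)$ times a primitive
integral form. Modulo $\p$, that form agrees with $\xi^*\circ\dw$ on $\dw^{-1}\xi$, and it
vanishes on every other graded piece whose depth has the same or smaller height. Taking
$\Lambda$ regular shows that $g$ determines $w$. Varying $\Lambda$ shows that $g$ determines
$\tau$ modulo $\mu_nT_1$. By \eqref{eq:chainO} we have $\dw U_\Oc\dw^{-1}\subset(U^-\cap K)U$, so
Lemma~\ref{lem:K1} gives $\dw J\dw^{-1}\subset U^-T_1U$. Thus $g\dw^{-1}\in U^-\tau T_1U$, and by
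(G1) the element $g$ determines $\tau$ modulo $T_1$.

The last assertion follows from (G1) and the inclusion $J\subset U^-T_1U_\Oc$.
\end{proof}

Each $g\in\tG$ therefore has unique invariants $\zeta(g)\in\mu_n$, $\lambda(g)\in Q$ and
$w(g)\in W$ such that
\[
g\in\zeta(g)\,U^-\pi^{-\lambda(g)}\,T_\Oc\,\dw(g)\,J .
\]
All three are right $T_\Oc J$-invariant. The first two are right $K$-invariant, and they are
characterized by $g\in\zeta(g)U^-\pi^{-\lambda(g)}K$. For $u\in U$ we have
$1=\xi^*(u\xi)\in\pi^{-\Lambda(\lambda(u))}\Oc$ for all $\Lambda$. Hence $\lambda(u)\in Q^+$.

\subsection{A mass formula}

We compute the invariants along the orbits of $e_i(L)$.

\begin{lemma}\label{lem:rankone}
Let $u'\in U^i$. There are $\zeta'\in\mu_n$, $\lambda'\in Q^+$, $w'\in W$ and $y'\in L$ with the
following property. Put $j_0=1$ if $\ell(\sigma_iw')>\ell(w')$, and $j_0=0$ otherwise. For
$y\in L$ write
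\[
z=\pi^{\langle\lambda',\alpha_i^\vee\rangle}(y-y')=\epsilon\pi^{-j},\qquad\epsilon\in\Oc^\times,
\]
with $j=-\infty$ if $z=0$. Then the invariants of $e_i(y)u'$ are
\[
(\zeta',\lambda',w')\quad\text{if }j<j_0,\qquad\quad
\Bigl(\zeta'\sym{\epsilon}{\pi}^{\sq_ij},\ \lambda'+j\alpha_i,\ \sigma_iw'\Bigr)
\quad\text{if }j\ge j_0 .
\]
\end{lemma}
\begin{proof}
We have $\ds_iU^-\ds_i^{-1}=e_i(L)U^{-i}$. Proposition~\ref{prop:iwasawa}, applied to
$\ds_i^{-1}u'$, gives $u'\in\zeta'e_i(-y')U^{-i}\pi^{-\lambda'}\dw'T_\Oc J$. Therefore
\[
e_i(y)u'\in\zeta'\,U^{-i}\pi^{-\lambda'}e_i(z)\,\dw'\,T_\Oc J .
\]
Note that $j_0=1$ exactly when $w'^{-1}\alpha_i>0$. So for $j<j_0$ we have
$e_i(z)\dw'\in\dw'J$. For $j\ge j_0$ we have $e_{-i}(z^{-1})\dw'\in\dw'J$, and \eqref{eq:sl2}
gives $e_i(z)\dw'\in U^-h_i(z)\ds_i\dw'J$. By \eqref{eq:torus},
$h_i(z)=\sym{\epsilon}{\pi}^{\sq_ij}\pi^{-j\alpha_i}h_i(\epsilon)$. Finally,
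$\lambda'=\lambda(e_i(y')u')$ lies in $Q^+$.
\end{proof}

\begin{proposition}\label{prop:mass}
For every $w\in W$ we have
\[
M_w:=\sum_{u\in U/U_\Oc,\ w(u)=w}v^{2\hgt\lambda(u)}=v^{\ell(w)} .
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:iwasawa}, only the trivial coset has $w(u)=1$. So $M_1=1$. Suppose that
$\ell(\sigma_iw)>\ell(w)$. By Lemma~\ref{lem:fubini}, both $M_w$ and $M_{\sigma_iw}$ are sums
over $u'\in U^i/(U^i\cap K)$ of integrals over $e_i(L)u'$. Only the $u'$ with
$w'\in\{w,\sigma_iw\}$ contribute.

Fix such a $u'$ and change variables from $y$ to $z$. Up to the common factor
\begin{equation}\label{eq:common}
v^{2\hgt\lambda'-\langle\lambda',\alpha_i^\vee\rangle},
\end{equation}
the range $j<j_0$ contributes $v^{1-j_0}$ to $M_{w'}$. The range $j\ge j_0$ contributes
$\sum_{j\ge j_0}(1-v)v^{-j}v^{2j}=v^{j_0}$ to $M_{\sigma_iw'}$. For either value of $w'$, the
contributions to $M_w$ and to $M_{\sigma_iw}$ are $1$ and $v$. Hence $M_{\sigma_iw}=vM_w$.
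\end{proof}

Part (a) of the next corollary is known. It was proved for loop groups in \cite{BGKP}, and the
finiteness in general is due to H\'ebert~\cite{He}; see also \cite{Ali}. The global argument
needs the uniform bound in part (b).

\begin{corollary}\label{cor:mass}
$\mathrm{(a)}$ For $u\in U$ we have $\ell(w(u))\le2\hgt\lambda(u)$. Only finitely many cosets in
$U/U_\Oc$ have a given value of $\lambda(u)$.

$\mathrm{(b)}$ If $s\ge1$ and $rv^{(s+1)/2}<1$, then
\[
\sum_{u\in U/U_\Oc}v^{(s+1)\hgt\lambda(u)}\le\sum_{w\in W}v^{(s+1)\ell(w)/2}
\le\frac1{1-rv^{(s+1)/2}} .
\]

$\mathrm{(c)}$ For $\beta\in\Phi_\re$ positive, every coset in $U/U_\Oc$ has open stabilizer in
$e_\beta(L)$.
\end{corollary}
\begin{proof}
Each term of $M_w$ is at most $v^{\ell(w)}$, which gives the inequality in (a). A given
$\lambda$ thus occurs for finitely many $w$, and at most $v^{-2\hgt\lambda}$ times for each. For
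(b), use $v^{(s+1)\hgt\lambda(u)}\le v^{2\hgt\lambda(u)}v^{(s-1)\ell(w(u))/2}$ and the fact that
at most $r^\ell$ elements of $W$ have length $\ell$.

For (c), let $u(y)=u^{-1}e_\beta(y)u$ and take $\Lambda$ regular. The form $\xi^*\circ u(y)$ is a
polynomial in $y$ with values in the graded dual of $V_\Lambda\otimes L$, and it equals $\xi^*$
at $y=0$. So it is integral for small $y$. This forces $\lambda(u(y))=0$. By (a) we get
$w(u(y))=1$, so $u(y)\in U_\Oc$.
\end{proof}

\subsection{Recursion relations for Whittaker sums}

Let $\psi$ be a character of $L$ with conductor $\Oc$. In \eqref{eq:action} we now take
\begin{equation}\label{eq:gauss}
g_j=v\sum_{\epsilon\in\Bbbk^\times}\sym{\epsilon}{\pi}^{j}\psi(\epsilon/\pi)\qquad(n\nmid j).
\end{equation}
For a dominant weight $\omega$ put $\psi_\omega(u)=\psi(\sum_i\pi^{l_i}u_i)$, and define
\[
\Wc_\omega(\bx)=\sum_{u\in U/U_\Oc}\zeta(u)\,\psi_\omega(u)\,v^{\hgt\lambda(u)}\bx^{\lambda(u)} .
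\]
Let $\Wc_{\omega,w}$ be the part of this sum with $w(u)=w$. By Corollary~\ref{cor:mass}(a) these
are formal power series, and $\ord\Wc_{\omega,w}\ge\ell(w)/2$.

The twisted group algebra $\C(Q')\rtimes W$ acts on rational functions by $[w]f=f|_\omega w^{-1}$.
It contains the Demazure-Lusztig elements
\[
\Tc_i=\cc(x_i^{n_i})\bigl(1+[\sigma_i]\bigr)-1,\qquad \cc(X)=\frac{1-vX}{1-X}.
\]
Since $\cc(X)+\cc(X^{-1})=1+v$, we have $\Tc_i(\Tc_i+1-v)=v$. The $\Tc_i$ satisfy the braid
relations of $W$ \cite{Lu,CGP}. We may therefore put $\Tc_w=\Tc_{i_1}\cdots\Tc_{i_\ell}$ for any
reduced word $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$.

\begin{proposition}\label{prop:recursion}
For every $w\in W$, the series $\Wc_{\omega,w}$ is a polynomial, equal to $\Tc_w1$.
\end{proposition}
\begin{proof}
The case $w=1$ is clear. Suppose that the claim holds for $w$, and that
$\ell(\sigma_iw)>\ell(w)$. We split $\Wc_{\omega,w}$ and $\Wc_{\omega,\sigma_iw}$ according to
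$u'$, as in the proof of Proposition~\ref{prop:mass}.

Fix $u'$ with $w'\in\{w,\sigma_iw\}$ and put $\delta=l_i+1-\langle\lambda',\alpha_i^\vee\rangle$.
Then $\psi_\omega(e_i(y)u')$ is a constant times $\psi(\pi^{\delta-1}z)$. We remove a common
scalar multiple of $\bx^{\lambda'}$ from all contributions of $u'$. The range $j<j_0$ then
contributes $v^{1-j_0}$ if $\delta\ge j_0$, and $0$ otherwise. A given $j\ge j_0$ contributes
\[
x_i^j\int_{\Oc^\times}\sym{\epsilon}{\pi}^{\sq_ij}\psi(\pi^{\delta-1-j}\epsilon)\,d\epsilon
=(1-v)x_i^j\,\mathbf 1_{j\le\delta,\ n_i\mid j}+g_{\sq_i\delta}\,x_i^\delta\,\mathbf 1_{j=\delta}.
\]
So $u'$ contributes nothing unless $\delta\ge j_0$. For $\delta\ge0$ put
\[
P_\delta=(1-v)\sum_{0<j\le\delta,\ n_i\mid j}x_i^j+g_{\sq_i\delta}\,x_i^\delta .
\]
Formula \eqref{eq:action} gives $\Tc_i\bx^{\lambda'}=\bx^{\lambda'}P_\delta$. When
$\delta\ge j_0$, the contribution of $u'$ to the pair
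$(\Wc_{\omega,w},\Wc_{\omega,\sigma_iw})$ is a scalar multiple of
\[
\bx^{\lambda'}\,(1,\ P_\delta)\quad\text{if }w'=w,\qquad\quad
\bx^{\lambda'}\,(P_\delta+1-v,\ v)\quad\text{if }w'=\sigma_iw .
\]
In both cases $\Tc_i$ maps the first entry to the second. In the second case this is the
relation $\Tc_i(\Tc_i+1-v)=v$.

It remains to sum over $u'$. A coset of $\Z\alpha_i$ in $Q$ contains finitely many
$\lambda'\in Q^+$ with $\delta\ge0$. Each of them arises from finitely many $u'$, because every
such $u'$ contributes \eqref{eq:common} to $M_w<\infty$. Thus the parts of $\Wc_{\omega,w}$ and
$\Wc_{\omega,\sigma_iw}$ supported on one coset are finite sums, and $\Tc_i$ maps the first to
the second. Since $\Wc_{\omega,w}$ is a polynomial, so is $\Wc_{\omega,\sigma_iw}$, and
$\Wc_{\omega,\sigma_iw}=\Tc_i\Wc_{\omega,w}$.
\end{proof}

Write $\Tc_w=\sum_{y\in W}A_{w,y}[y]$. The coefficients $A_{w,y}\in\C(Q')$ depend on neither
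$\omega$ nor the $g_j$. We now recover the formula of Patnaik and Pusk\'as. The symmetrization
argument goes back to Cherednik and Ma~\cite{CM}.

\begin{theorem}\label{thm:local}
The sum $C(\bx;v)=\sum_{w}A_{w,1}$ converges in $\C[[\bx]]$. It is supported on $Q'$ and equals
$\sum_{u\in U/U_\Oc}\zeta(u)v^{\hgt\lambda(u)}\bx^{\lambda(u)}$. For every dominant $\omega$,
\[
\Wc_\omega(\bx)=C(\bx;v)\,\Delta(\bx)\,Z_\omega(\bx;v).
\]
\end{theorem}
\begin{proof}
Let $\sigma=\sigma_i$ and $\ell(w\sigma)>\ell(w)$. Compare coefficients in
$\Tc_w+\Tc_{w\sigma}=\Tc_w(\Tc_i+1)$. With $Y=\bx^{n_iy\alpha_i}$ we find
\begin{equation}\label{eq:A}
A_{w,y}+A_{w\sigma,y}=A_{w,y\sigma}+A_{w\sigma,y\sigma}
=\cc(Y)A_{w,y}+\cc(Y^{-1})A_{w,y\sigma}.
\end{equation}
The functions $\cc(Y^{\pm1})$ are power series with constant terms $1$ and $v$, so they are
units of $\C[[\bx]]$. By induction on $\ell(w)$, every $A_{w,y}$ is a power series supported on
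$Q'$.

By Proposition~\ref{prop:recursion} and Lemma~\ref{lem:PW}(a), the difference
$\Wc_{\omega,w}-A_{w,1}$ has order greater than $\min_il_i$. Let all $l_i$ tend to infinity.
Then $\psi_\omega(u)$ is eventually $1$ for each $u$, and so
\[
A_{w,1}=\sum_{w(u)=w}\zeta(u)v^{\hgt\lambda(u)}\bx^{\lambda(u)}.
\]
This proves the assertions about $C$, and it shows that $\ord A_{w,1}\ge\ell(w)/2$.

By \eqref{eq:A}, both $A_{w,y\sigma}$ and $A_{w\sigma,y\sigma}$ are $\C[[\bx]]$-linear
combinations of $A_{w,y}$ and $A_{w\sigma,y}$. Induction on $\ell(y)$ gives
$\ord A_{w,y}\ge(\ell(w)-\ell(y))/2$. Hence $\sum_wA_{w,y}$ converges. By the first equality in
\eqref{eq:A} it does not depend on $y$, so it equals $C$. Finally,
\[
\Wc_\omega=\sum_{w,y}A_{w,y}\cdot(1|_\omega y^{-1})=C\,Z_\omega^* .
\]
The rearrangement is valid because the term indexed by $(w,y)$ has order at least
$(\ell(w)+\ell(y))/2$.
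\end{proof}

\begin{remark}\label{rmk:C}
If $\Phi$ is finite, we may take for $y$ the longest element. This gives
$C=\prod_{\alpha>0}\cc(\bx^{n_\alpha\alpha})$. In general, $C$ differs from such a product by the
correction factor studied in \cite{PP,MPW}.
\end{remark}

\section{Twisted multiple Dirichlet series as adelic sums}

Let $F$ be a global field containing $2n$ distinct $2n$-th roots of unity, with ring of adeles
$\A$. Let $\psi$ be a nontrivial character of $\A/F$. Fix a finite nonempty set $S$ of places
that contains the archimedean places and those dividing $2n$. We require that $\Oc_S$ is a
principal ideal domain and that $\psi$ has conductor $\Oc_\nu$ at every $\nu\notin S$. Put
$F_S=\prod_{\nu\in S}F_\nu$. A superscript $S$ refers to the places outside $S$.

Fix a generator $\pi$ of each prime of $\Oc_S$, and call the products of these generators
\emph{monic}. For $m\in\Oc_S$ put $|m|=\#(\Oc_S/m)$. If $F$ is a function field, let $q$ be the
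order of its constant field. If $F$ is a number field, let $q$ be the least value of $|\pi|$. In
both cases $R=\max(1,2\log_qr-1)$.

\subsection{Construction of twisted MDS}

A twisting parameter is a tuple $\bc$ of $r$ nonzero elements of $\Oc_S$. Let $\bm$ be a tuple of
monic elements. For each prime $\pi$ write $m_i=\pi^{k_i}m_i'$ and $c_i=\pi^{l_i}c_i'$, with
$m_i'$ and $c_i'$ prime to $\pi$. Put $\lambda_\pi=\sum k_i\alpha_i$, and let $\omega_\pi$ be a
weight with $\langle\omega_\pi,\alpha_i^\vee\rangle=l_i$. Define
\[
\varepsilon(\bm;\bc)=\prod_\pi\Biggl[\ \prod_i\sym{m_i'}{\pi}^{\sq_ik_i}\sym{c_i'}{\pi}^{-\sq_ik_i}
\prod_{i<j}\sym{m_i'}{\pi}^{b_{ij}k_j}\Biggr].
\]
Writing $P[\lambda]$ for the coefficient of $\bx^\lambda$ in $P$, we set
\[
H(\bm;\bc)=\varepsilon(\bm;\bc)\prod_\pi Z_{\omega_\pi}(\bx;|\pi|^{-1})[\lambda_\pi],
\]
where the average at $\pi$ uses the Gauss sums \eqref{eq:gauss}. This is the closed form of the
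twisted multiplicativity relations in \cite{CG,LZ} and \cite[\S5.1]{PW}.

Let $(\cdot,\cdot)_S$ be the product of the Hilbert symbols at the places in $S$. Let $\Mc$ be the
space of functions $\Psi$ on the finite group $\prod_iF_S^\times/(F_S^\times)^{n_i}$ such that
\begin{equation}\label{eq:M}
\Psi(\epsilon_1y_1,\dots,\epsilon_ry_r)=\Psi(\by)\prod_i(y_i,\epsilon_i)_S^{\sq_i}
\prod_{i<j}(y_j,\epsilon_i)_S^{b_{ij}}\qquad(\epsilon_i\in\Oc_S^\times).
\end{equation}
This is the space used in \cite{CG,LZ}, except that we ask for invariance under $n_i$-th powers
rather than $n$-th powers. The WMDS and its normalizing factor are
\[
\Zc(\bs;\bc;\Psi)=\sum_{\bm}\frac{H(\bm;\bc)\Psi(\bm)}{|m_1|^{s_1}\cdots|m_r|^{s_r}},\qquad
\Nc(\bs)=\prod_\pi C(|\pi|^{-\bs};|\pi|^{-1})\,\Delta(|\pi|^{-\bs}).
\]
For finite $\Phi$, Remark~\ref{rmk:C} gives
$\Nc(\bs)=\prod_{\alpha>0}\zeta_{\Oc_S}(1+n_\alpha\alpha(\bs))^{-1}$.

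We regard $\Nc\Zc$ as a single Dirichlet series. Proposition~\ref{prop:bigcell} will show that it
converges absolutely for $s_0:=\min_i\Real s_i>R$. Each factor also converges separately when
$s_0$ is large. Indeed, the Poincar\'e-Birkhoff-Witt theorem gives
$\prod_{\alpha>0}(1-\bx^\alpha)^{-\mult(\alpha)}\le(1-\sum x_i)^{-1}$ for $x_i>0$ with
$\sum x_i<1$. Together with Corollary~\ref{cor:mass}(b), this shows that the terms of the factor
of $\Nc$ at $\pi$ have absolute sum at most $(1-r|\pi|^{-(s_0+1)/2})^{-2}$. So $\Nc$ converges
absolutely for $s_0>R$, and $1/\Nc$ does so for large $s_0$.

\subsection{The metaplectic torus}

Let $\tG(\A)$ be the restricted product of the local covers with respect to the groups $K_\nu$,
modulo the tuples of roots of unity with product one. By Hilbert reciprocity, the natural map
$\St(F)\to\tG(\A)$ factors through $G(F)$. We regard $G(F)$ as a subgroup of $\tG(\A)$ in this
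way. The subgroups $U(\A)$, $U^-(\A)$ and $\tT(\A)$ are defined as restricted products too. Put
\[
h(\by)=h_r(y_r)\cdots h_1(y_1).
\]
We write $h_S(\by)$ when this product is formed at the places in $S$ only.

By \eqref{eq:torus}, the elements $h_i(y^{n_i})$ with $y\in\A^\times$ are central in $\tT(\A)$ and
multiplicative in $y$. Let $\Mc(\bs)$ be the space of genuine functions $\phi$ on
$T(F)\backslash\tT(\A)/T_\Oc^S$ that satisfy
\begin{equation}\label{eq:central}
\phi\bigl(h_i(y^{n_i})\tau\bigr)=|y|^{-n_i(s_i+1)}\phi(\tau)\qquad(y\in\A^\times,\ 1\le i\le r).
\end{equation}

\begin{lemma}\label{lem:torus}
The formula $\Psi(\by)=\phi(h_S(\by))\prod_i|y_i|^{s_i+1}$ defines a bijection
$\Mc(\bs)\to\Mc$. For monic $\bm$, with $\pi^{-\lambda_\pi}$ placed at the prime $\pi$, we have
\[
\phi\Bigl(\prod_\pi\pi^{-\lambda_\pi}\Bigr)=\varepsilon(\bm;\mathbf 1)\,\Psi(\bm)\prod_i|m_i|^{-s_i-1}.
\]
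\end{lemma}
\begin{proof}
Since $\Oc_S$ is principal, $\tT(\A)=T(F)\,\tT(F_S)\,T_\Oc^S$. The group $T(F)$ meets
$\tT(F_S)T_\Oc^S$ in the elements $h(\boldsymbol\epsilon)$ with
$\boldsymbol\epsilon\in(\Oc_S^\times)^r$. So a genuine function on the double quotient is the same
as a genuine function on $\tT(F_S)$ that is left invariant under the $h_S(\boldsymbol\epsilon)$.
By \eqref{eq:torus}, this invariance is condition \eqref{eq:M}. Condition \eqref{eq:central} holds
automatically for $y\in F^\times$ and for units outside $S$. For $y\in F_S^\times$ it says that
$\Psi$ is invariant under $n_i$-th powers in the $i$-th variable. This proves the first
assertion.

For the second, multiply the argument of $\phi$ on the left by $h(\bm)\in T(F)$. The component at
$S$ becomes $h_S(\bm)$, and the component at $\pi$ becomes $h(\bm)\pi^{-\lambda_\pi}$. At $\pi$ we
have
\[
h_i(m_i)=\sym{m_i'}{\pi}^{-\sq_ik_i}h_i(\pi)^{k_i}h_i(m_i').
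\]
Move each $h_i(m_i')\in T_\Oc$ to the far right. It passes $\pi^{-\sum_{j\ge i}k_j\alpha_j}$, which
produces $\sym{m_i'}{\pi}$ to the power $2\sq_ik_i+\sum_{j>i}b_{ij}k_j$. The product of all these
symbols is $\varepsilon(\bm;\mathbf 1)$.
\end{proof}

\subsection{The sum over the open cell}

Let $\psi_\bc(u)=\psi(\sum_ic_iu_i)$. This is a generic character of $U(\A)$, trivial on $U(F)$.
For $\phi\in\Mc(\bs)$ and $u\in U(\A^S)$ put
\[
\phi^\sharp(u)=\prod_\pi\zeta(u_\pi)\cdot\phi\Bigl(\prod_\pi\pi^{-\lambda(u_\pi)}\Bigr).
\]
This is the value at $u$ of the extension of $\phi$ that is left $U^-(\A^S)$-invariant and right
$K^S$-invariant.

\begin{proposition}\label{prop:bigcell}
Let $\Real s_i>R$ for all $i$, and let $\phi\in\Mc(\bs)$ correspond to $\Psi\in\Mc$. Then
\[
\sum_{u\in U(\A^S)/U_\Oc^S}\phi^\sharp(u)\psi_\bc(u)=\Nc(\bs)\,\Zc(\bs;\bc;\Psi),
\]
and both sides converge absolutely.
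\end{proposition}
\begin{proof}
By Lemma~\ref{lem:torus} and Corollary~\ref{cor:mass}(b), the sum of absolute values on the left
is at most
\[
\max|\Psi|\cdot\prod_\pi\bigl(1-r|\pi|^{-(s_0+1)/2}\bigr)^{-1}.
\]
This is finite, because $s_0>R$ means that $(s_0+1)/2>1$ and $q^{(s_0+1)/2}>r$.

Group the terms according to the tuple $(\lambda(u_\pi))_\pi$, that is, according to $\bm$. At
$\pi$ we have $\psi_\bc(u)=\psi_{\omega_\pi}({}^{\bc'}u)$. The automorphism attached to $\bc'$
preserves $K$, $U$ and $U^-$. By \eqref{eq:diag} it preserves $\lambda(u)$, and it multiplies
$\zeta(u)$ by $\prod_i\sym{c_i'}{\pi}^{\sq_ik_i}$. Hence
\[
\sum_{\lambda(u)=\lambda_\pi}\zeta(u)\psi_\bc(u)
=|\pi|^{\hgt\lambda_\pi}\,\Wc_{\omega_\pi}[\lambda_\pi]\prod_i\sym{c_i'}{\pi}^{-\sq_ik_i}.
\]
By Lemma~\ref{lem:torus}, the left side of the proposition equals
\begin{equation}\label{eq:series}
\sum_\bm\frac{\varepsilon(\bm;\bc)\Psi(\bm)}{|m_1|^{s_1}\cdots|m_r|^{s_r}}
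\prod_\pi\Wc_{\omega_\pi}[\lambda_\pi].
\end{equation}
Now $\Wc_{\omega_\pi}=C\Delta Z_{\omega_\pi}$ by Theorem~\ref{thm:local}, and $C\Delta$ is supported
on $Q'$. Since $n$ divides $n_i\sq_i$ and $n_ib_{ij}$, neither $\varepsilon(\bm;\bc)$ nor
$\Psi(\bm)$ changes when $m_i$ is multiplied by a monic $n_i$-th power. Therefore
\eqref{eq:series} is the product of the Dirichlet series $\Nc$ and $\Zc$.
\end{proof}

\section{Whittaker coefficients of Eisenstein series}

In this section $F$ is a function field of genus $g_F$, with $q\equiv1\pmod{2n}$. The results of
Section~\ref{sec:local} then apply at every place.

A \emph{level} is a tuple $\bd\in(F_S^\times)^r$ whose idele norms satisfy $|d_i|<1$. Define
\[
K_\bd=K^S\prod_{\nu\in S}{}^\bd K_\nu,\qquad J_\bd=K^S\prod_{\nu\in S}{}^\bd J_\nu,\qquad
U_\bd=U(\A)\cap K_\bd\subset J_\bd .
\]
Let $f^\circ$ be the positive function on $\tG(\A)$ given by
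\[
f^\circ(\zeta u^-h(\by)k)=\prod_i|y_i|^{-\Real s_i-1}\qquad
(\zeta\in\mu_n,\ u^-\in U^-(\A),\ y_i\in\A^\times,\ k\in K_\bd).
\]

\begin{definition}
Let $I(\bs)$ be the space of genuine functions $f$ on $U^-(\A)T(F)\backslash\tG(\A)/J_\bd$ that
satisfy \eqref{eq:central} for all $\tau\in\tG(\A)$, and for which $f/f^\circ$ is bounded. The
\emph{Eisenstein series} of $f\in I(\bs)$ is
\[
E(g,f)=\sum_{\gamma\in B^-(F)\backslash G(F)}f(\gamma g).
\]
If $\psi_\bc$ is trivial on $U_\bd$, its \emph{Whittaker coefficient} is
\[
\Wh_\bc(f)=\sum_{u\in U(F)\backslash U(\A)/U_\bd}E(u,f)\,\psi_\bc(u).
\]
\end{definition}

\begin{remark}
Working at level $\bd$ amounts to evaluating the usual Eisenstein series at $g\bd$, with $\bd$
viewed in the adjoint torus. For loop groups, $\bd$ supplies the loop rotation in Garland's
series. The sections may be spherical, that is, right $K_\bd$-invariant, or they may have pro-$p$
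Iwahori level at $S$. For a given $\bc$, the character $\psi_\bc$ is trivial on $U_\bd$ as soon as
the $d_i$ are small at all places in $S$.
\end{remark}

\subsection{A domain of convergence}

\begin{lemma}\label{lem:free}
The group $U(F)$ acts freely on $U(\A)/U_\bd$.
\end{lemma}
\begin{proof}
Let $1\ne\gamma\in U(F)$ and take $\Lambda$ regular. By (G1), $\gamma$ is conjugate to $b\dw$ with
$b\in B^-(F)$ and $w\ne1$. Since $\xi^*\circ b\dw\ne\xi^*$, the element $\gamma$ acts nontrivially
on $V_\Lambda\otimes F$. Write $\gamma-1=\sum_{\kappa>0}X_\kappa$, where $X_\kappa$ lowers the depth
by $\kappa$. Choose $\kappa$ of least height with $X_\kappa\ne0$.

For $u\in U(\A)$, the component of degree $\kappa$ of $u^{-1}\gamma u-1$ is again $X_\kappa$. If
$u^{-1}\gamma u\in U_\bd$, then a nonzero matrix entry of $X_\kappa$ is an element of $F^\times$
that lies in $\bd^\kappa\Oc_\nu$ for every $\nu$. This contradicts the product formula, because
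$|\bd^\kappa|<1$.
\end{proof}

For finite $\Phi$, the lemma shows that $\Wh_\bc(f)$ is the integral of $E\psi_\bc$ over
$U(F)\backslash U(\A)$, for the Haar measure that gives $U_\bd$ volume one.

\begin{theorem}\label{thm:conv}
If $\Real s_i>R$ for all $i$, then
\[
\sum_{u\in U(F)\backslash U(\A)/U_\bd}\ \sum_{\gamma\in B^-(F)\backslash G(F)}f^\circ(\gamma u)<\infty .
\]
Hence for $f\in I(\bs)$ the series $E(g,f)$ converges absolutely on $G(F)U(\A)K_\bd$, and so does
the series $\Wh_\bc(f)$.
\end{theorem}
\begin{proof}
By (G1), (G2) and Lemma~\ref{lem:free}, the double sum equals $\sum_{w\in W}\Sigma_w$, where
\[
\Sigma_w=\sum_{u\in U_w(F)\backslash U(\A)/U_\bd}f^\circ(\dw u).
\]
Let $\varphi$ be a nonnegative or summable function on $U_w(F)\backslash U(\A)/U_\bd$. We claim that
\begin{equation}\label{eq:unfold}
\sum_{u\in U_w(F)\backslash U(\A)/U_\bd}\varphi(u)
=\sum_{u'\in U^w(\A)/(U^w(\A)\cap U_\bd)}\ \int_{U_w(F)\backslash U_w(\A)}\varphi(xu')\,dx,
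\end{equation}
where $U_w(\A)\cap U_\bd$ has volume one. To see this, multiply $\varphi$ by the indicator function
of a set of representatives for the free action of $U_w(F)$ on $U(\A)/U_\bd$. Apply
Lemma~\ref{lem:fubini} at each step of the chain \eqref{eq:chain}, using \eqref{eq:chainO}. This
gives an integral over $U_w(\A)$, whose integrand is locally constant by
Corollary~\ref{cor:mass}(c). Folding the integral modulo $U_w(F)$ proves \eqref{eq:unfold}.

Take $\varphi(u)=f^\circ(\dw u)$. The integrand does not depend on $x$, because
$\dw U_w\dw^{-1}\subset U^-$. Let $\theta$ be a strongly dominant weight with
$|d_i|=q^{-\langle\theta,\alpha_i^\vee\rangle}$. The volume of $U_w(F)\backslash U_w(\A)$ is
\[
\prod_{\beta\in\Phi(w)}q^{g_F-1+\langle\theta,\beta^\vee\rangle}
=q^{(g_F-1)\ell(w)+\hgt(\theta-w\theta)},
\]
since $w_{j-1}\theta-w_j\theta=\langle\theta,\beta_j^\vee\rangle\alpha_{i_j}$.

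Put $k={}^\bd\dw\in K_\bd$ and write $\dw=\tau_wk$ with $\tau_w\in\tT(F_S)$. By \eqref{eq:diag},
$\tau_{\sigma_i}=h_i(d_i)^{-1}$. Modulo $\mu_n$ we have
$\tau_{\sigma_iw}=\ds_i\tau_w\ds_i^{-1}\tau_{\sigma_i}$. Induction on $\ell(w)$ gives
\[
f^\circ(\dw u')=q^{-(\theta-w\theta)(\Real\bs)-\hgt(\theta-w\theta)}\,f^\circ(ku'k^{-1}).
\]
The map $u'\mapsto ku'k^{-1}$ embeds the index set on the right of \eqref{eq:unfold} in
$U(\A)/U_\bd$. Therefore
\[
\Sigma_w\le q^{(g_F-1)\ell(w)}\,q^{-(\theta-w\theta)(\Real\bs)}\,\Sigma_1 .
\]
The automorphism attached to $\bd$ identifies $\Sigma_1$ with the same sum for $\bd=\mathbf 1$.
Corollary~\ref{cor:mass}(b) then gives $\Sigma_1\le\prod_\nu(1-rq_\nu^{-(s_0+1)/2})^{-1}<\infty$,
where $q_\nu$ is the order of the residue field at $\nu$. By Lemma~\ref{lem:PW}(b), the sum over
$w$ converges.
\end{proof}

\begin{remark}
The constant $R$ enters only through the last inequality of Corollary~\ref{cor:mass}(b). If $\Phi$
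is finite or affine, then $W$ has polynomial growth. In that case
Proposition~\ref{prop:bigcell} and Theorems~\ref{thm:conv} and~\ref{thm:main} hold with $R=1$ for
every $q$.
\end{remark}

\subsection{The Eisenstein conjecture}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a symmetrizable Kac-Moody root system of rank $r$, and let $F$ be a global function
field with $q\equiv1\pmod{2n}$. Let $\bc$ be a twisting parameter, and let $\bd$ be a level such
that $\psi_\bc$ is trivial on $U_\bd$. Assume that $\Real s_i>\max(1,2\log_qr-1)$ for all $i$.

$\mathrm{(a)}$ For every $f\in I(\bs)$ we have
\[
\Wh_\bc(f)=\Nc(\bs)\,\Zc(\bs;\bc;\Psi_f),
\]
where $\Psi_f\in\Mc$ is the Whittaker sum of $f$ at $S$:
\[
\Psi_f(\by)=\prod_i|y_i|^{s_i+1}\sum_{u\in U(F_S)/(U(F_S)\cap U_\bd)}f(h_S(\by)u)\,\psi_\bc(u).
\]

$\mathrm{(b)}$ For every $\Psi\in\Mc$ there is a section $f\in I(\bs)$ with $\Psi_f=\Psi$. The same
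$f$ works for all $\bc$ such that $\psi_\bc$ is trivial on $U_\bd$.
\end{theorem}
\begin{proof}
(a) By Theorem~\ref{thm:conv} we may rearrange freely. As in its proof,
\[
\Wh_\bc(f)=\sum_{w\in W}\ \sum_{u\in U_w(F)\backslash U(\A)/U_\bd}f(\dw u)\psi_\bc(u).
\]
Apply \eqref{eq:unfold} to the inner sum. Since $f(\dw xu')=f(\dw u')$, each integral is a multiple
of the integral of $\psi_\bc$ over $U_w(F)\backslash U_w(\A)$. If $w\ne1$, then $\Phi(w)$ contains a
simple root. So $\psi_\bc$ is nontrivial on $U_w(\A)$, and the integral vanishes. Hence
\[
\Wh_\bc(f)=\sum_{u\in U(\A)/U_\bd}f(u)\psi_\bc(u).
\]
For $\tau\in\tT(\A)$ put
\[
\phi(\tau)=\sum_{u_S\in U(F_S)/(U(F_S)\cap U_\bd)}f(\tau u_S)\psi_\bc(u_S).
\]
This converges absolutely by Corollary~\ref{cor:mass}(b). It defines an element of $\Mc(\bs)$,
which corresponds to $\Psi_f$ under Lemma~\ref{lem:torus}. Write $u=u^Su_S$, apply the Iwasawa
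decomposition to $u^S$, and sum over $u_S$ first. We obtain
\[
\Wh_\bc(f)=\sum_{u^S\in U(\A^S)/U^S_\Oc}\phi^\sharp(u^S)\psi_\bc(u^S),
\]
and Proposition~\ref{prop:bigcell} finishes the proof.

(b) Let $\phi\in\Mc(\bs)$ correspond to $\Psi$. Put $f(u^-\tau j)=\phi(\tau)$ for $u^-\in U^-(\A)$,
$\tau\in\tT(\A)$ and $j\in J_\bd$, and put $f=0$ elsewhere. By Proposition~\ref{prop:iwasawa}, the
element $\tau$ is determined up to $T_\Oc^S$ and the groups $T_1$ at the places in $S$. These
groups $T_1$ fix $\phi$ by \eqref{eq:central}, because $1+\p$ consists of $n$-th powers. So $f$ is
well defined. It lies in $I(\bs)$, since $|f|\le\max|\Psi|\cdot f^\circ$. By the last assertion of
Proposition~\ref{prop:iwasawa}, only the trivial coset contributes to the sum defining $\Psi_f$.
Hence $\Psi_f=\Psi$.
\end{proof}

\subsection{Example: the rational function field}

Let $F=\F_q(t)$ and $S=\{\infty\}$, and take the $\pi$ to be the monic irreducible polynomials. Let
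$\psi$ be the character defined by the residues of $y\,dt$ and the standard additive character of
$\F_q$. Then \eqref{eq:gauss} gives the normalized Gauss sums of \cite[\S5.1]{PW}, and
$\psi_\infty$ is trivial on $t^{-2}\Oc_\infty$.

The group $F_\infty^\times$ is the direct product of $\F_q^\times$ and the group of series with
leading coefficient $1$. The Hilbert symbol is trivial on $\F_q^\times\times\F_q^\times$. So there
is a unique $\Psi_1\in\Mc$ that equals $1$ on tuples with leading coefficients $1$. The series
$\Zc(\bs;\bc;\Psi_1)$ is exactly the series $\Zc(\bs;\bc)$ of Popa and Walsh.

\begin{corollary}\label{cor:rational}
Let $\bc$ be a tuple of monic polynomials, and take the level $d_i=t^{-2-\deg c_i}$. Let $f$ be the
section attached to $\Psi_1$ in Theorem~\ref{thm:main}$\mathrm{(b)}$. For $\Real s_i>R$ we have
\[
\sum_{u\in U(F)\backslash U(\A)/U_\bd}E(u,f)\,\psi_\bc(u)=\Nc(\bs)\,\Zc(\bs;\bc).
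\]
\end{corollary}

In particular, the functional equations and the decomposition in
\cite[Theorem 5.4 and Corollary 5.5]{PW} apply to these Whittaker coefficients after division by
$\Nc$.

\section{Multiple Dirichlet series over number fields}

Let $F$ be a number field. At the archimedean places there is no analogue of the group $U_\bd$. We
therefore work with the boundary distribution of the Eisenstein series, in the spirit of Miller and
Schmid~\cite{MS}.

Let $\phi\in\Mc(\bs)$ and let $\varphi$ be a function on $U(F_S)$. Define a section by
\[
f(u^-\tau ku)=\phi(\tau)\varphi(u)\qquad(u^-\in U^-(\A),\ \tau\in\tT(\A),\ k\in K^S,\ u\in U(F_S)),
\]
and by $f=0$ elsewhere. For $u\in U(F_S)$ only the open cell contributes to $E(u,f)$. So, whenever
the series converges absolutely,
\[
E(u,f)=\int_{U(F_S)}\varphi(xu)\,d\mathcal E_\phi(x),\qquad
\mathcal E_\phi=\sum_{\gamma\in U(F)}\phi^\sharp(\gamma^S)\,\delta_{\gamma_S}.
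\]
Here $\gamma^S$ and $\gamma_S$ are the components of $\gamma$, and $\delta_{\gamma_S}$ is a point
mass. Thus $\mathcal E_\phi$ is the restriction of the boundary distribution to the open cell of the
flag variety. It is right invariant under the arithmetic group
$\Gamma_U=\{\gamma\in U(F)\mid\gamma^S\in K^S\}$, so it descends to $U(F_S)/\Gamma_U$.

\begin{theorem}\label{thm:number}
Let $\Real s_i>R$ for all $i$, and let $\phi\in\Mc(\bs)$ correspond to $\Psi\in\Mc$. Then
$\mathcal E_\phi$ is a complex measure of finite total variation on $U(F_S)/\Gamma_U$. For every
twisting parameter $\bc$,
\[
\int_{U(F_S)/\Gamma_U}\overline{\psi_\bc(x)}\,d\mathcal E_\phi(x)=\Nc(\bs)\,\Zc(\bs;\bc;\Psi).
\]
\end{theorem}
\begin{proof}
The map $U(F)/\Gamma_U\to U(\A^S)/U_\Oc^S$ is injective. By Corollary~\ref{cor:mass}(c), each point of
the target has open stabilizer in $e_\beta(\A^S)$ for every positive real root $\beta$. Since $F$ is
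dense in $\A^S$, the image is stable under all the groups $e_\beta(\A^S)$. These groups together act
transitively on the target, so the map is bijective. For $\gamma\in U(F)$ we have
$\overline{\psi_\bc(\gamma_S)}=\psi_\bc(\gamma^S)$. Both assertions now follow from
Proposition~\ref{prop:bigcell}.
\end{proof}

\end{document}
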